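# The secret key rate of high-dimensional tomographic quantum key distribution is nearly the mutual information

Claude

*Autonomous unpublished manuscript*

## Abstract

Process tomography tells two parties how much an eavesdropper can learn from their channel. The key rate is then usually obtained by subtracting this amount from their mutual information $I$, which can leave nothing even when $I$ is large. Here, we show that the subtraction is almost entirely avoidable. For every channel and every measurement at the receiver, a complete set of mutually unbiased bases and classical two-way processing give an optimal key rate between $I-2\log_2(1+I)-11$ and $I$. For Pauli channels in dimension $d=2^n$, we determine the optimal rate from the process matrix to within 4.1 bits. The results are analytical and hold asymptotically against collective attacks.

## 1 Introduction

Quantum key distribution (QKD) turns correlations between Alice and Bob into a key unknown to an eavesdropper, Eve. High-dimensional encodings increase both the information per photon and the tolerance to noise [1], and channel tomography increases the rate further [2]. Bouchard *et al.* combined the two [3]. They reconstructed $d$-dimensional channels with $d+1$ mutually unbiased bases (MUBs) and evaluated the Devetak–Winter formula [4] on the result. That formula describes one-way processing, and it leaves open how much key the data contain.

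Two-way processing is known to help [5–7], and its noise thresholds for the standard qubit protocols were recently settled [8]. Much less is known about optimal rates in high dimension. Vollbrecht and Wolf showed that subspace projections distil $(F-o(1))\log d$ ebits from an isotropic state of fidelity $F$ [9], and subspace selection is also used in QKD [10]. Liu, Yu and Qiao obtain $F\log d-O(\log\log d)$ from outputs that pass a test for a perfect key with probability $F$ [11]. These guarantees rest on a single fidelity. To our knowledge, the optimal rate of the tomographic protocol on a general channel was not known even to leading order in $\log d$.

Here, we determine it for every channel up to $O(\log\log d)$, and for Pauli channels with $d=2^n$ up to a constant. Our protocol uses incremental hashing with a stop signal, as Hayashi, Tyagi and Watanabe did for classical sources [12]. The new ingredient is a monogamy inequality that limits Eve whenever Bob has appreciable information, even if he is far from guessing Alice's symbol. Its closest relatives are the guessing-probability relations of Refs. [13, 14].

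## 2 Theory of tomographic key distribution

In each round Alice chooses one of $m\le d+1$ MUBs, labelled $\alpha$, and a symbol $X$, both uniformly. She sends the corresponding state through a channel with finite-dimensional output. Equivalently, she measures rank-one projectors $\Pi^{(\alpha)}_x$ of $m$ MUBs on a purification $|\psi\rangle_{ABE}$ of the Choi state. Complete sets, $m=d+1$, exist when $d$ is a prime power [15].

Bob obtains $Y$ from an arbitrary positive operator-valued measure (POVM) $\{M^{(\alpha)}_y\}$. A POVM that depends on $\alpha$ describes sifted data, and rates are then per sifted signal. Unsifted data, including mismatched bases, are described by letting $Y$ contain Bob's basis and outcome.

As in Ref. [3], rounds are independent and identical, and their statistics are known. Eve holds $E$, and $\alpha$ is disclosed. Let $K$ be the largest asymptotic key rate attainable by any classical processing and public discussion. Logarithms are in base 2, $h$ is the binary entropy, and

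$$I=I(X;Y|\alpha)=\mathbb E\,\log\big[d\,p_\alpha(X|Y)\big].\tag{1}$$

Our main result is that, for every channel and every POVM,

$$\boxed{\,I-2\log(1+I)-\log\Big(1+\frac dm\Big)-10\;\le\;K\;\le\;I.\,}\tag{2}$$

For a complete set, the term $\log(1+d/m)$ is below one bit. The upper bound is standard [5], and we prove the lower bound in Secs. 3.1 and 4.1.

We need two tools. First, the operators $\Delta^{(\alpha)}_x=\Pi^{(\alpha)}_x-\mathbb 1/d$ satisfy

$$\mathrm{Tr}\big[\Delta^{(\alpha)}_x\Delta^{(\alpha')}_{x'}\big]=\delta_{\alpha\alpha'}\big(\delta_{xx'}-1/d\big).\tag{3}$$

This Gram matrix is a projector, so Bessel's inequality $\sum_{\alpha,x}|\mathrm{Tr}\,\Delta^{(\alpha)}_xZ|^2\le\|Z\|_2^2$ holds for every operator $Z$.

Second, for unnormalized positive operators we write $D(\sigma\|\tau)=\mathrm{Tr}\,\sigma(\log\sigma-\log\tau)$ and

$$R_\beta(\sigma\|\tau)=\mathrm{Tr}\Big[\big(\tau^{\frac{1-\beta}{2\beta}}\sigma\,\tau^{\frac{1-\beta}{2\beta}}\big)^\beta\Big].$$

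For $\beta>1$, this quantity increases with $\sigma$ and obeys $R_\beta(a\sigma\|b\tau)=a^\beta b^{1-\beta}R_\beta(\sigma\|\tau)$. It is jointly convex [16], and hence jointly subadditive. Monotonicity of the sandwiched Rényi divergence in its order [16] gives

$$R_{3/2}^2\le R_2\,\mathrm{Tr}\,\sigma,\qquad D\le2\,(\mathrm{Tr}\,\sigma)\log\frac{R_{3/2}}{\mathrm{Tr}\,\sigma}.\tag{4}$$

Directly from its definition, $R_2$ is superadditive in $\sigma$ at fixed $\tau$, and $\sigma\le\lambda\tau$ implies $R_2\le\lambda\,\mathrm{Tr}\,\sigma$.

## 3 Limits on eavesdropping

### 3.1 General attack

Every attack splits into a part where Eve knows little and a part where Bob knows little. To state this precisely, let $r=d/m$. Take any weights $\omega_\alpha(x,y)\ge0$ with $\sum_x\omega_\alpha(x,y)^2\le d$ for all $\alpha,y$. Eve's unnormalized states are

$$\sigma_{\alpha xy}=\tfrac1m\mathrm{Tr}_{AB}\big[(\Pi^{(\alpha)}_x\otimes M^{(\alpha)}_y)|\psi\rangle\langle\psi|\big],\qquad\sigma_{\alpha x}=\sum_y\sigma_{\alpha xy}.$$

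We restrict $E$ to the support of her marginal $\rho_E$.

We claim that $|\psi\rangle=|\psi'\rangle+|\psi''\rangle$, with squared norms $w'+w''=1$, such that the corresponding primed states obey

$$\sum_{\alpha,x}R_2\Big(\sigma'_{\alpha x}\Big\|\frac{\rho_E}{md}\Big)\le(1+r)\,w',\tag{5}$$

$$\sum_{\alpha,x,y}\omega_\alpha(x,y)\,\mathrm{Tr}\,\sigma''_{\alpha xy}\le(1+\sqrt r)\,w''.\tag{6}$$

To construct the two parts, define

$$W_{\alpha x}=\sum_y\omega_\alpha(x,y)M^{(\alpha)}_y,\qquad\Gamma=\frac1m\sum_{\alpha,x}\Delta^{(\alpha)}_x\otimes W_{\alpha x}.$$

The operator Jensen inequality gives $W_{\alpha x}^2\le\sum_y\omega_\alpha(x,y)^2M^{(\alpha)}_y$. By Eq. (3),

$$\mathrm{Tr}_A\Gamma^2=\frac1{m^2}\sum_\alpha\Big[\sum_xW_{\alpha x}^2-\frac1d\Big(\sum_xW_{\alpha x}\Big)^2\Big]\le r\,\mathbb 1_B.$$

Let $P$ project onto the eigenvectors of $\Gamma$ with eigenvalue above $\sqrt r$. Then $P\le\Gamma^2/r$, so $\mathrm{Tr}_AP\le\mathbb 1_B$. We set $|\psi'\rangle=P|\psi\rangle$ and $|\psi''\rangle=(\mathbb 1-P)|\psi\rangle$.

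The Cauchy–Schwarz inequality gives $\sum_x\omega_\alpha(x,y)\le d$. Hence

$$\frac1m\sum_{\alpha,x}\Pi^{(\alpha)}_x\otimes W_{\alpha x}\le\Gamma+\mathbb 1.$$

Taking the expectation in $|\psi''\rangle$ proves Eq. (6).

For Eq. (5), we first show that the marginals of $|\psi'\rangle$ satisfy

$$\rho'_E\le\rho_E,\qquad\rho'_{AE}\le\mathbb 1_A\otimes\rho_E.\tag{7}$$

The first inequality holds because $P$ is a projector on $AB$. For the second, write $P=\sum_{i,j}|i\rangle\langle j|\otimes P_{ij}$, so that $\sum_{i,j}P_{ij}P_{ij}^\dagger=\mathrm{Tr}_AP\le\mathbb 1_B$. Given $|v\rangle=\sum_i|i\rangle_A|v_i\rangle_E$, put $|\xi_{ij}\rangle=(\langle j|_A\langle v_i|_E)|\psi\rangle$. Then

$$\langle v|\rho'_{AE}|v\rangle=\Big\|\sum_{i,j}P_{ij}|\xi_{ij}\rangle\Big\|^2\le\sum_{i,j}\|\xi_{ij}\|^2=\langle v|\mathbb 1_A\otimes\rho_E|v\rangle.$$

Now let $Z=\rho_E^{-1/4}\rho'_{AE}\,\rho_E^{-1/4}$. By Eq. (7), both $\|Z\|_2^2$ and $\|\mathrm{Tr}_AZ\|_2^2$ are at most $w'$. Since $\sum_x\Delta^{(\alpha)}_x=0$, the left side of Eq. (5) equals

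$$r\sum_{\alpha,x}\big\|\mathrm{Tr}_A\Pi^{(\alpha)}_xZ\big\|_2^2=r\sum_{\alpha,x}\big\|\mathrm{Tr}_A\Delta^{(\alpha)}_xZ\big\|_2^2+\|\mathrm{Tr}_AZ\|_2^2.$$

Bessel's inequality, applied to each matrix element on $E$, bounds the sum on the right by $\|Z\|_2^2$. This proves Eq. (5).

### 3.2 Intercept-resend attack

The dependence on $m$ in Eq. (2) is necessary. We show this with MUBs that have a weak uncertainty relation, a phenomenon found by Ballester and Wehner [17].

Label the generalized Pauli operators by $(u,v)\in\mathbb F_d^2$. Two of them commute when the field trace of $uv'-vu'$ vanishes. The standard MUBs are the eigenbases of the operators on the $d+1$ lines through the origin [15]. In basis $\alpha$, the operator with label $j$ shifts the symbol by an amount $a_\alpha(j)$. The map $a_\alpha$ is additive, and its kernel is the line $\alpha$.

Let $d=q^2$, and choose $\zeta\ne0$ with zero trace over $\mathbb F_q$. The $d$ operators labelled by $C=\mathbb F_q\times\zeta\mathbb F_q$ commute. Their uniform mixture is the channel in which Eve measures their common eigenbasis and resends the result. Given her result, $X$ and $Y$ are independent, so $K=0$.

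On the other hand, $q+1$ of the lines meet $C$ in $q$ points each. In these $m=q+1$ bases the shift is uniform on $q$ values. Therefore

$$I-K=\log q=\log(1+d/m)-o(1),$$

and the coefficient of $\log(1+d/m)$ in Eq. (2) cannot be lowered.

## 4 Secret key rates

Suppose that each round leaves Alice with a symbol $\tilde X$ and produces a public record $V$. The Devetak–Winter theorem [4] then gives

$$K\ge H(\tilde X|EV)-H(\tilde X|YV).\tag{8}$$

Reference [3] applies this to the raw symbols. Alice then pays to correct every round, including those in which Bob received only noise. We insert a short conversation that removes such rounds.

### 4.1 Arbitrary channels

Assume $I>0$, since Eq. (2) is otherwise trivial, and let $\theta=1/[3(1+I)]$. Given $\alpha$ and $y$, assign to each symbol $x$ the level

$$k(x,y)=\Big\lceil\log\frac1{\theta\,p_\alpha(x|y)}\Big\rceil.\tag{9}$$

For outcomes $y$ of zero probability, take $p_\alpha(\cdot|y)$ uniform. Put $s_k=\log d-k$, and call $x$ *eligible* if $s_{k(x,y)}\ge0$. Each round proceeds as follows.

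1. A uniformly random bijection $\pi$ from the symbols to $\{0,\dots,d-1\}$ is announced.
2. At step $k=1,\dots,\lfloor\log d\rfloor$, Alice publishes the $k$th least significant bit of $\pi(X)$. This reveals the cell $c=\pi(X)\bmod2^k$.
3. Bob says "stop" at the first step $k$ at which the cell contains a symbol of level $k$. He takes one such symbol as his guess.
4. If he stops, $\tilde X=X$. Otherwise the round is discarded and $\tilde X$ is a fixed blank.

The record $V$ consists of $\alpha$, $\pi$ and this conversation.

**Unpublished bits.** Let $J=\mathbb E\max\{s_{k(X,Y)},0\}$. We have

$$I-\log(2/\theta)\le J\le I.\tag{10}$$

The left inequality follows from Eqs. (1) and (9). For the right one, put $u_x=d\,p_\alpha(x|y)$. Since $\theta<1/e$, we have $s_{k(x,y)}\le\log(u_x/e)$. Moreover,

$$\frac1d\sum_xu_x\log u_x=\frac1d\sum_x\big[u_x\log(u_x/e)+\log e\big].$$

Each bracket is nonnegative, so it is at least $\max\{u_x\log(u_x/e),0\}$. Averaging over $\alpha$ and $y$ gives $J\le I$.

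**Error correction.** Two distinct symbols share a cell at step $k$ with probability at most $(\lceil d/2^k\rceil-1)/(d-1)\le2^{-k}$. Given $\alpha,x,y$, a wrong eligible symbol $x'$ therefore matches at its own level with probability at most $\theta\,p_\alpha(x'|y)$. In particular, Bob guesses wrongly with probability at most $\theta$.

After a wrong guess at level $k$, at most $2^{s_k}$ other symbols remain in the cell. Hence

$$H(\tilde X|YV)\le h(\theta)+\theta J.\tag{11}$$

Call a round *clean* if $X$ is eligible and no wrong eligible symbol matches at its own level. A clean round stops at $k(X,Y)$. Let $p_k$ be the probability of a clean round of level $k$, and let $p=\sum_kp_k$. The same union bound gives

$$(1-\theta)J\le\sum_kp_ks_k\le J.\tag{12}$$

We may assume $p>0$. Otherwise $J=0$, and Eq. (10) makes the lower bound in Eq. (2) negative.

**Eve's uncertainty.** Let $\sigma$ be the block-diagonal operator that describes clean rounds,

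$$\sigma_{k\alpha\pi x}=\frac1{d!}\sum_{y:\ \text{clean at level }k}\sigma_{\alpha xy},\qquad\mathrm{Tr}\,\sigma=p.$$

Apply Sec. 3.1 with $\omega_\alpha(x,y)=\sqrt{d\,p_\alpha(x|y)}$, and define $\sigma'$ and $\sigma''$ by the same sums. We compare them with

$$\Theta'_{k\alpha\pi x}=\frac{\rho_E}{d!\,md},\qquad\Theta''_{k\alpha\pi x}=2^{-s_k}\sum_{x'\text{ in the cell of }x}\sigma''_{k\alpha\pi x'},\qquad\Theta=\frac{\Theta'+\Theta''}2.$$

Each of these has blocks of the form $2^{-s_k}\tau_{k\alpha\pi c}$, which depend on $x$ only through its cell. In each case $\sum_{\alpha,\pi,c}\mathrm{Tr}\,\tau_{k\alpha\pi c}\le1$ for every $k$.

Telling Eve whether a round is clean cannot increase her uncertainty, and the other rounds contribute a nonnegative entropy. Let $\bar\sigma_{k\alpha\pi c}$ be the sum of the blocks of $\sigma$ over a cell. Then

$$H(\tilde X|EV)\ge-\mathrm{Tr}\,\sigma\log\sigma+\mathrm{Tr}\,\bar\sigma\log\bar\sigma.$$

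At each level, positivity of the relative entropy gives $D(\bar\sigma_k\|\tau_k)\ge p_k\log p_k$. Using the $\tau$ that belongs to $\Theta$, we obtain

$$H(\tilde X|EV)\ge\sum_kp_ks_k+\sum_kp_k\log p_k-D(\sigma\|\Theta).\tag{13}$$

We bound the last term by treating the two parts of the attack separately. For the first part, $\sum_k\sigma'_{k\alpha\pi x}\le\sigma'_{\alpha x}/d!$. Superadditivity of $R_2$ and Eqs. (4) and (5) give

$$R_{3/2}(\sigma'\|\Theta')\le\sqrt{1+r}\;w'.$$

For the second part, $\sigma''\le2^{s_k}\Theta''$ in each block. Every term in that block also has $2^{s_k}\le\theta\,\omega_\alpha(x,y)^2$, by Eq. (9). Since $\theta\le1/2$, Eqs. (4) and (6) give

$$R_{3/2}(\sigma''\|\Theta'')\le\sum_{k,\alpha,\pi,x}2^{s_k/2}\,\mathrm{Tr}\,\sigma''_{k\alpha\pi x}\le\sqrt\theta\,(1+\sqrt r)\,w''\le\sqrt{1+r}\;w''.$$

Interference between the parts is controlled by $|\psi\rangle\langle\psi|\le2|\psi'\rangle\langle\psi'|+2|\psi''\rangle\langle\psi''|$, which implies $\sigma\le2(\sigma'+\sigma'')$. Monotonicity, scaling and joint subadditivity yield

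$$R_{3/2}(\sigma\|\Theta)\le4\big[R_{3/2}(\sigma'\|\Theta')+R_{3/2}(\sigma''\|\Theta'')\big]\le4\sqrt{1+r}.$$

By Eq. (4),

$$D(\sigma\|\Theta)\le p\log[16(1+r)]-2p\log p.\tag{14}$$

It remains to bound the entropy of the level. The numbers $\lfloor s_k\rfloor$ are distinct nonnegative integers with $\sum_kp_k\lfloor s_k\rfloor\le I$. Gibbs' inequality against the geometric distribution of mean $I$ gives

$$-\sum_kp_k\log p_k\le-p\log p+\log(1+I)+\log e.\tag{15}$$

The function $p\log[16(1+r)]-3p\log p$ increases on $(0,1]$, because $r\ge2/3$ implies $16(1+r)>e^3$. Equations (12)–(15) therefore give

$$H(\tilde X|EV)\ge(1-\theta)J-\log(1+I)-\log[16e(1+r)].\tag{16}$$

**The rate.** Insert Eqs. (11) and (16) into Eq. (8). With Eq. (10), $2\theta J\le2/3$ and $h(\theta)\le h(1/3)$, we find

$$K\ge I-2\log(1+I)-\log(1+r)-\big[\log(96e)+\tfrac23+h(\tfrac13)\big].$$

The bracket is below 9.62, which proves Eq. (2).

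The protocol and the bound depend only on the observed probabilities, so Bob's measurement need not be characterized. If it is characterized, tomography identifies a basis whose rate in Eq. (8) is at least the average over $\alpha$. Using that basis in almost every round [18] attains the lower bound without a sifting loss.

Equation (2) also shows how the rate responds to added noise. For a mixture of channels with weights $\lambda_i$ and fixed measurements,

$$\sum_i\lambda_iI_i-H(\lambda)\le I\le\sum_i\lambda_iI_i.$$

With a complete set of MUBs, $K$ thus equals $\sum_i\lambda_iK_i$ to within $H(\lambda)+O(\log\log d)$. In particular, white noise added to any channel costs little more than announced erasures.

### 4.2 Pauli noise

We now take $d=2^n$, the $d+1$ standard MUBs and matching measurements. The process matrix is diagonal in the Pauli basis, with arbitrary entries $\chi_j$ summing to one. We show that

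$$\sum_{j:\,d\chi_j>16}\chi_j\log\frac{d\chi_j}{16}\;\le\;K\;\le\;\sum_j\chi_j\log(1+d\chi_j).\tag{17}$$

The two sides differ by at most $\log17<4.1$ bits. The Devetak–Winter rate of the raw data is $\sum_j\chi_j\log(d\chi_j)$. Up to a constant, two-way processing therefore removes every negative term of that sum.

In basis $\alpha$, error $j$ acts up to a phase as $|x\rangle\mapsto(-1)^{b\cdot x}|x+a\rangle$, where $a=a_\alpha(j)$ and $j\mapsto(a,b)$ is a bijection. Let $\ell_{\alpha j}$ be the total probability of the other errors with the same shift as $j$. Two distinct errors share their shift in exactly one basis, so

$$\mathbb E_\alpha\,\ell_{\alpha j}=\frac{1-\chi_j}{d+1}<\frac1d.\tag{18}$$

Since $I=\mathbb E_\alpha\sum_j\chi_j\log[d(\chi_j+\ell_{\alpha j})]$, Jensen's inequality proves the upper bound in Eq. (17).

For the lower bound, note that $a=X+Y$ is independent of $X$ and is recorded in Eve's system. Given $a$ and $x$, her state is $\sum_b\sqrt{\Pr(b|a)}\,(-1)^{b\cdot x}|b\rangle$. Announcing functions of $a$ and of public randomness thus costs no key, as exploited for qubits in Ref. [7].

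**Equality test.** We use a block-coded form of Braverman's equality protocol [19]. Suppose that a fraction $t$ of all rounds enters the test with equal $n$-bit strings, and a fraction $f$ with unequal strings. In each round, both parties apply a fresh public random invertible binary matrix.

For $i=1,\dots,n$, Alice sends a Slepian–Wolf syndrome of the $i$th bits of all rounds still in the test. Bob decodes and announces the rounds in which the bits differ, and these leave the test.

For unequal strings, the first differing position $T$ satisfies $\Pr(T>i)\le2^{-i}$, so $H(T)\le\mathbb E\,T\le2$. By the chain rule, the total syndrome rate is

$$g(t,f)+fH(T)\le g(t,f)+2f,\qquad g(t,f)=(t+f)\,h\Big(\frac f{t+f}\Big).\tag{19}$$

The function $g$ is homogeneous, concave and increasing in each argument.

**Protocol.** Call $j$ *heavy* if $d\chi_j>16$. For each heavy $j$, choose the integer $k_j$ such that $2^{-k_j}=\theta_j\chi_j$ with $\theta_j\in(1/4,1/2]$. Each round receives a public random invertible binary matrix $L$.

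The heavy errors are treated in order of decreasing $\chi_j$. At stage $j$, in each round not yet accepted, Alice extends the published prefix of $LX$ to $k_j$ bits. Bob announces whether $L(Y+a_\alpha(j))$ has that prefix. If it does, they test whether $X=Y+a_\alpha(j)$, and they accept the round if so. Rounds that are never accepted are discarded.

There are finitely many stages, so all decodings succeed with probability tending to one. Accepted symbols then agree, and all of Bob's announcements are functions of $a$ and public randomness. Privacy amplification gives the rate $H(\tilde X|EV)$ minus the syndrome rate [20], where $V$ excludes the syndromes.

By Eq. (18), stage $j$ has $t\le17\chi_j/16$. A wrong symbol matches the prefix with probability at most $2^{-k_j}$, so $f\le\theta_j\chi_j$.

**Eve's uncertainty.** A round with shift $a$ is accepted at the first heavy $j$ that has this shift. Its symbol is then uniform on an affine space $x_0+U$ of size $d_j=\theta_jd\chi_j$. Averaged over that space, Eve's state splits into rank-one blocks labelled by the $d_j$ classes $\bar b=b\bmod U^\perp$. Her uncertainty is therefore $\log d_j-H(\bar b|a)$.

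To specify $\bar b$, it suffices to say for each heavy $i$ with shift $a$ whether the error is $i$, and to give $\bar b$ itself if it is none of them. Hence

$$\Pr(a)\big[\log d_j-H(\bar b|a)\big]\ge\sum_{\text{heavy }i:\ a_\alpha(i)=a}\big[\chi_i\log d_j-g(\chi_i,\ell_{\alpha i})\big].$$

Here $d_j\ge d_i$. We sum over $a$, average over $\alpha$ using Eq. (18), and subtract Eq. (19). This gives

$$K\ge\sum_{\text{heavy }j}\chi_j\Big[\log(d\chi_j)-g\big(1,\tfrac1{16}\big)-\Big(\log\tfrac1{\theta_j}+g\big(\tfrac{17}{16},\theta_j\big)+2\theta_j\Big)\Big].$$

The expression in large parentheses is convex in $\theta_j$ and is below 3.43 at both ends of $[1/4,1/2]$. Since $g(1,1/16)<0.35$, each heavy error loses less than 4 bits. This proves Eq. (17).

**Examples.** Table 1 compares the rates for two channels. The first is the optimal cloning attack of Ref. [3], which is depolarizing noise with process fidelity $F=(d+1)/2d$. The second, for even $n$, applies one of $\sqrt d$ fixed Pauli errors uniformly at random half of the time, and white noise otherwise. Its fidelity with any maximally entangled state vanishes as $d$ grows.

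| Channel | Devetak–Winter rate [3] | Fidelity-based guarantee [9, 11] | Optimal rate, Eq. (17) |
|---|---|---|---|
| Optimal cloning | negative | $\frac12\log d-O(\log\log d)$ | $\frac12\log d+O(1)$ |
| $\sqrt d$ errors and white noise | negative | $o(1)$ | $\frac14\log d+O(1)$ |

**Table 1. Secret key rates at large dimension.**

The equality test also helps in small dimension. For depolarizing noise with symbol error rate $Q$, Eve knows $X$ whenever $a\ne0$, so discarding those rounds loses no secrecy. Testing $X=Y$ with no published prefix replaces the correction cost $h(Q)+Q\log(d-1)$ by $h(Q)+QH(T)$.

For $d=4$, the gain is $2Q/3$. A depolarizing channel with the error rate of 8.9% implied by the data of Ref. [3] then yields 1.12 bits instead of 1.06.

## 5 Conclusion

With a complete set of MUBs, almost all of the mutual information between Alice and Bob can be made secret by classical discussion, whatever the channel. The loss is at most logarithmic in that information, and it is bounded by a constant for Pauli noise with $d=2^n$. With only $\sqrt d+1$ bases, the key can vanish while $\frac12\log d$ bits of mutual information remain.

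Our constants are not optimized, and the general lower bound in Eq. (2) is positive only from about $I=20$ bits. We have not treated finite key lengths, and we do not know whether the term $2\log(1+I)$ can be removed for all channels.
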